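\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bN}{\mathbf N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[Kohnen's conjecture along multiples]{On Kohnen's conjecture along multiples of a large modulus for Siegel cusp forms of degree 2}
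\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a Siegel cusp form of degree 2, even weight $k>2$ and level $N$, with Fourier--Jacobi coefficients $\phi_m$. Kohnen conjectured that $\|\phi_m\|^2\ll m^{k-1+\eps}$. We prove that this holds on average over the multiples $m\le X$ of any single modulus $d\le X^{4/5}$ coprime to $N$. For smooth indices coprime to $N$ this gives $\|\phi_m\|^2\ll m^{k-4/5+\eps}$. In level one we obtain $a(F,S)\ll\det(S)^{k/2-9/20+\eps}$ when the minimum of $S$ is smooth, and the exponent $k/2-7/16+\eps$ for every $S$. These results are unconditional. Under the refined Gan--Gross--Prasad conjecture they imply a subconvex bound for an entire first moment of $L$-functions of degree 10.
\end{abstract}

\maketitle

\section{Introduction}

Let $k>2$ be even and $N\ge1$. A Siegel cusp form $F\in S_k(\Gamma_0^{(2)}(N))$ of degree 2 has the Fourier and Fourier--Jacobi expansions
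\[
F(Z)=\sum_{S>0}a(F,S)e^{2\pi i\mathrm{Tr}(SZ)}=\sum_{m\ge1}\phi_m(\tau,z)e^{2\pi im\tau'},\qquad Z=\begin{pmatrix}\tau&z\\z&\tau'\end{pmatrix}.
\]
Here $S$ runs over positive definite half-integral matrices, and $\phi_m$ is a Jacobi cusp form of weight $k$, index $m$ and level $N$. We write $\|\phi_m\|$ for its Petersson norm.

For fundamental $S$, Resnikoff and Salda\~na \cite{RS} predict that $a(F,S)\ll\det(S)^{k/2-\delta+\eps}$ with $\delta=3/4$. The Generalized Riemann Hypothesis leads to $\delta=1/2$ (see \cite{CMS}), and J\"a\"asaari, Lester and Saha \cite{JLS} gained a further power of a logarithm under that hypothesis. Unconditionally, Kitaoka \cite{Ki} obtained $\delta=1/4$ and Kohnen \cite{Ko1,Ko2} obtained $\delta=13/36$, which Horie \cite{Ho} extended to arbitrary level. Assing \cite{As} improved Kohnen's estimate for matrices with small minimum. Very recently, Wang and Yi \cite{WY} reached $\delta=5/12$ for $N=1$.

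From Kohnen's work onwards, these results have all relied on upper bounds for $\|\phi_m\|$. Kohnen's conjecture \cite{Ko3},
\begin{equation}\label{e:kohnen}
\|\phi_m\|^2\ll_{F,\eps}m^{k-1+\eps},
\end{equation}
would give $\delta=1/2$. Kohnen proved \eqref{e:kohnen} with $k-4/9$ in place of $k-1$, and Wang and Yi proved it with $k-2/3$. The conjecture holds on average over all $m\le X$, by the Rankin convolution of Kohnen and Skoruppa \cite{KS}; see \cite{GK} for the norms in a fixed arithmetic progression. We consider two questions.
\begin{itemize}
\item Over how \emph{sparse} a progression can \eqref{e:kohnen} be proved on average?
\item What does this imply for \emph{individual} coefficients?
\end{itemize}

\subsection{Main results}
Fix $F$ as above. It need not be a Hecke eigenform, and $N$ need not be squarefree.

\medskip\noindent
\textbf{Theorem A.} (see Theorem \ref{t:main}) \emph{For all $X\ge1$ and all $d$ coprime to $N$,}
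\[
\sum_{\substack{m\le X\\ d\mid m}}\|\phi_m\|^2\ll_{F,\eps}d^{\eps}X^{k-1}\Big(\frac Xd+d^{1/4}\Big).
\]

Thus \eqref{e:kohnen} holds on average over the multiples of $d$ as soon as $d\le X^{4/5}$. There is no averaging over $d$ and no condition on its factorization. Let $P^+(m)$ denote the largest prime factor of $m$, with $P^+(1)=1$, and put
\[
\Delta(m)=\min\big(m^{1/4},\,(mP^+(m))^{1/5}\big).
\]

\medskip\noindent
\textbf{Theorem B.} (see Section \ref{s:BC}) \emph{For all $m$ coprime to $N$ we have $\|\phi_m\|^2\ll_{F,\eps}m^{k-1+\eps}\Delta(m)$.}

\medskip\noindent
\textbf{Theorem C.} (see Section \ref{s:BC}) \emph{Suppose that the minimum $m$ of $S$ on $\Z^2\setminus\{0\}$ is coprime to $N$. Then}
\[
a(F,S)\ll_{F,\eps}\Delta(m)^{1/2}\det(S)^{\frac k2-\frac12+\eps}.
\]
\emph{In particular $a(F,S)\ll\det(S)^{\frac k2-\frac9{20}+\frac{\eta}{20}+\eps}$ if $P^+(m)\le m^{\eta}$, and $a(F,S)\ll\det(S)^{\frac k2-\frac7{16}+\eps}$ in all cases.}

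\medskip
For $N=1$ the coprimality conditions are empty. We fall short of \eqref{e:kohnen} itself, which corresponds to the range $d\le X$ in Theorem A, and hence short of $\delta=1/2$.

\subsection{Central $L$-values}
Paul, Pitale, Saha and Schmidt \cite{PPSS} have expressed Petersson norms attached to $\phi_m$ through central values of the degree 10 $L$-functions $L(s,\mathrm{std}(F)\times f)$, where $f$ has level dividing $m$. For newforms $f$ of squarefree level $m$ the conductor is $m^5$, so the convexity bound for a single central value is $m^{5/4+\eps}$.

\begin{corollary}\label{c:L}
Let $N=1$ and let $F$ be a Hecke eigenform which is not a Saito--Kurokawa lift. Assume the refined Gan--Gross--Prasad conjecture for Fourier--Jacobi periods \cite[Conjecture 1]{PPSS}. Then for odd squarefree $m$,
\[
\sum_fL(\tfrac12,\mathrm{std}(F)\times f)\ll_{F,\eps}m^{1+\eps}\Delta(m),
\]
where $f$ runs over the newforms of weight $2k-2$ and level $m$ with all Atkin--Lehner eigenvalues equal to $1$.
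\end{corollary}

For smooth $m$ the whole sum is therefore $O(m^{6/5+\eps})$, which is smaller than the convexity bound for one of its terms.

\subsection{The method}
Suppose that $d=p$ is prime. Summing $F$ over the translates $\tau'\mapsto\tau'+a/p$ selects the indices divisible by $p$. We integrate the square of this sum against the theta function of a lattice of type $(1,p)$ and apply Poisson summation. This is a version of the functional equation of \cite{KS} with level.

On the dual side the translations no longer lie in the centre of the relevant Jacobi group. They lie in its Levi factor, where they act as a Hecke operator at $p$ on the coefficients $\phi_n$ with $n\ll p^2/X$. Deligne's bound and the decay of the Weil representation then give
\[
\sum_{m\le X,\ p\mid m}m^{2-k}\|\phi_m\|^2\ll X^2/p+p^{3/2}.
\]
The first term dominates when $X\ge p^{5/4}$. Shorter sums are reduced to this range by the Hecke relations, in the manner of Iwaniec \cite{Iw}. Much of the paper deals with moduli that are not squarefree, where the vectors in special position need a finer local estimate.

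Wang and Yi \cite{WY} also use Deligne's bound, but apply it to restrictions of $F$ near torsion points. In terms of $L$-functions, our identity exchanges the level of $f$ with a twist by a Hecke eigenvalue. It is thus analogous to the spectral reciprocity in the work of K\i ral--Young \cite{KY} and Blomer--Khan \cite{BK} on the fifth moment.

\subsection{Notations}
Implied constants may depend on $F$ and $\eps$, and $\eps$ may change from line to line. We write $\A_f^N$ for the finite adeles away from $N$, $\psi$ for the standard character of $\Q\bs\A$, $\varphi$ for Euler's function and $\sigma_0$ for the divisor function. Quotients $H(\Q)\bs H(\A)$ and compact groups carry probability measures.

A lattice $L$ is identified with its closure in the finite adeles, and $\E_{x\in L}$ is the average over that closure. The \emph{content} of $x\in L$ is the largest integer $t$ with $x\in tL$; it is finite for almost all $x$. For $n\in N^{-1}\Z$ and $(d,N)=1$, the symbols $d\mid n$ and $(n,d)$ refer to $Nn$.

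\section{Preliminaries on Fourier--Jacobi coefficients}

\subsection{Adelic notation}
Let $V=W\oplus W'$, where $W=\Q e_1+\Q f_1$ and $W'=\Q e_2+\Q f_2$ are orthogonal for the symplectic form $\omega$ and $\omega(e_i,f_i)=1$. Put
\[
G=\Sp(V),\qquad \Omega=\Z e_2+\Z f_2,\qquad L_0=\Z e_1+\Z f_1+\Omega,\qquad z_x(s)v=v+s\,\omega(x,v)x.
\]
We let $\SL(W)$ correspond to the variable $\tau'$, so that $z_{e_1}(s)$ is the translation $\tau'\mapsto\tau'+s$. The stabilizer $J_x$ of a vector $x\ne0$ is a Jacobi group. Its unipotent radical $H_x$ is a Heisenberg group with centre $\{z_x(s)\}$, and $J_x/H_x=\SL(x^\perp/x)$. Put $J=J_{e_1}$.

By linearity we may assume that the adelization of $F$ generates an irreducible representation $\pi$ of $\GSp_4(\A)$. Let $\Phi$ be the vector-valued function whose components are the distinct right translates of this adelization under $\GSp_4(\widehat\Z)$. Write $R$ for right translation and let $\cV$ be the span of the $R(g)\Phi$ with $g\in\GSp_4(\A_f^N)$. Rational matrices with entries integral at $N$ act on $\cV$ through $\A_f^N$. For such $g$ and $L=gL_0$ we put $\Phi_L=R(g)\Phi$. For a self-dual lattice $A\subset W$ we abbreviate $\Phi_{A\oplus\Omega}$ to $\Phi_A$.

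Let $\ell^{3/2}\lambda(\ell)$ be the eigenvalue of the Hecke operator $T(\ell)$ on $\Phi$, and let $\langle\,,\,\rangle$ be the inner product on $G(\Q)\bs G(\A)$.

\begin{lemma}\label{l:pi}
\textup{(i)} For large $Z$ there are $\gg Z/\log Z$ primes $\ell\le Z$ with $|\lambda(\ell)|\ge1/2$.

\textup{(ii)} If $(d,aN)=1$, then $\langle R(z_{e_1}(a/d))\Phi,\Phi\rangle\ll d^{-3/2+\eps}$.
\end{lemma}

\begin{proof}
We use the following alternative, which rests on the work of Arthur and Weissauer; see \cite[\S5.4]{JLS} and \cite{We}. Either $\pi$ is of Saito--Kurokawa type, and its spinor parameters at $p\nmid N$ have absolute values $1,1,p^{1/2},p^{-1/2}$. Or $\pi$ is tempered at all $p\nmid N$, and its spinor $L$-function comes from a cusp form on $\GL_4$ or from two distinct cusp forms on $\GL_2$.

In the first case (i) is clear. In the second case $|\lambda(\ell)|\le4$, and the Rankin--Selberg prime number theorem \cite{WuYe} gives $\sum_{\ell\le Z}|\lambda(\ell)|^2\log\ell\ge(1+o(1))Z$. This proves (i).

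For (ii), let $p^\nu\Vert d$. We need the spherical function of $\pi_p$ at the matrix which is $\mathrm{diag}(p^\nu,p^{-\nu})$ on $W$ and trivial on $W'$. By Macdonald's formula \cite{Ma} it is $\ll(\nu+1)^4p^{-2\nu}\varrho^\nu$, where $\varrho$ is the largest absolute value of a standard (degree 5) Satake parameter. In both cases $\varrho\le p^{1/2}$.
\end{proof}

\subsection{Inner products along Jacobi groups}
For $x=g^{-1}e_1$ with $g\in G(\A)$ and $\Psi,\Psi'\in\cV$, put
\[
\langle\Psi,\Psi'\rangle_x=\int_{J(\Q)\bs J(\A)}\Psi(jg)\cdot\overline{\Psi'(jg)}\,dj=\sum_{n>0}\langle\Psi,\Psi'\rangle_x^{(n)}.
\]
The last sum is the decomposition under the centre of $J$, so that $z_x(s)$ acts on the $n$th component by $\psi(ns)$. For $x\in V(\A_f)$ and $X>0$ we define
\[
\langle\Psi,\Psi'\rangle_{x,X}=X^{-2}\int_{\R^4}\langle\Psi,\Psi'\rangle_{(u,x)}\,e^{-\pi|u|^2/X}\,du,
\]
and similarly for each component. We write $\|\cdot\|_{x,X}$ for the associated seminorm.

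These forms do not change when $x$ is moved by $G(\Z_p)$ with $p\mid N$, since that only permutes components. Moreover, for $g\in G(\A_f^N)$ and $t\in\Q^\times$,
\begin{equation}\label{e:equiv}
\langle R(g)\Psi,R(g)\Psi'\rangle^{(n)}_{gx,X}=\langle\Psi,\Psi'\rangle^{(n)}_{x,X},\qquad
\langle\Psi,\Psi'\rangle^{(n)}_{tx,X}=\langle\Psi,\Psi'\rangle^{(n/t^2)}_{x,X/t^2}.
\end{equation}
The second identity follows from left invariance under the rational element
\[
a_t:\ e_1\mapsto e_1/t,\quad f_1\mapsto tf_1,\quad a_t|_{W'}=1 .
\]

By holomorphy there are numbers $B_\Psi(n)\ge0$, supported on a lattice in $\Q$, such that
\begin{equation}\label{e:B}
\langle\Psi,\Psi\rangle^{(n)}_{(u,e_1)}=B_\Psi(n)\,n^{k-2}|u|^{-2k}e^{-4\pi n/|u|^2}.
\end{equation}
Integrating over $u$ gives
\[
\langle\Psi,\Psi\rangle^{(n)}_{e_1,X}=X^{-2}B_\Psi(n)\,w(n/X),\qquad w(v)=\pi^2\int_0^\infty r^{1-k}e^{-4\pi/r-\pi vr}\,dr .
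\]
The function $w$ is positive, bounded, decreasing and of rapid decay. Put $\cS_\Psi(X)=\sum_{n\le X}B_\Psi(n)$. Then $\cS_\Psi(X)^{1/2}$ is a seminorm in $\Psi$, and for $(t,N)=1$,
\begin{equation}\label{e:S}
\cS_\Psi(X)\ll X^2\|\Psi\|^2_{e_1,X},\qquad \cS_{R(a_t)\Psi}(X)=t^4\cS_\Psi(X/t^2).
\end{equation}

The function $B=B_\Phi$ is supported on $N^{-1}\Z$. The component of $\Phi$ given by $F$ itself shows that
\begin{equation}\label{e:classical}
m^{2-k}\|\phi_m\|^2\ll B(m).
\end{equation}
For $(d,N)=1$ put
\[
\cS(d,X)=\sum_{n\le X,\ d\mid n}B(n).
\]
Let $\kappa(M)\ge1$ be the least constant such that
\[
\cS(d,X)\le\kappa(M)\big(X^2/d+Xd^{1/4}\big)\qquad\text{for all } X>0 \text{ and all } d\le M \text{ with } (d,N)=1.
\]
As $\Phi$ is bounded, we have $\cS(1,X)\ll X^2$, and hence $\kappa(M)\ll M$.

\begin{lemma}\label{l:mass}
Let $L=gL_0$ with $g\in G(\A_f^N)$, let $x\in L$ have content $t$, and let $(h,N)=1$. If $h\le M$, or if $X\le M^{15/16}$, then
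\[
\sum_{h\mid n}\langle\Phi_L,\Phi_L\rangle^{(n)}_{x,X}\ll\kappa(M)\,t^2\big(h^{-1}+h^{1/4}X^{-1}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{e:equiv} the sum equals $X_1^{-2}\sum_{h_1\mid n}B(n)w(n/X_1)$, where $X_1=X/t^2$ and $h_1=h/(h,t^2)$. If $h_1\le M$, use partial summation. Otherwise $X_1\le h_1^{15/16}$. The bound $\cS(1,Z)\ll Z^2$ and the decay of $w$ then show that the sum is $\ll(X_1/h_1)^{16}\le h_1^{-1}$.
\end{proof}

\subsection{Poisson summation}

\begin{lemma}\label{l:poisson}
Let $\Lambda\subset V$ be a lattice of covolume $v$, with $\omega$-dual $\Lambda^*$. For $\Psi,\Psi'\in\cV$,
\[
\E_{x\in\Lambda}\langle\Psi,\Psi'\rangle_{x,X}-\langle\Psi,\Psi'\rangle=\frac v{X^2}\Big(\E_{x\in\Lambda^*}\langle\Psi,\Psi'\rangle_{x,1/X}-\langle\Psi,\Psi'\rangle\Big).
\]
\end{lemma}

\begin{proof}
The function $f(u,x)=e^{-\pi|u|^2/X}1_\Lambda(x)$ has symplectic Fourier transform
\[
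\hat f(u,x)=X^2v^{-1}e^{-\pi X|u|^2}1_{\Lambda^*}(x).
\]
Integrate the identity $\sum_{\xi\in V}f(g^{-1}\xi)=\sum_{\xi\in V}\hat f(g^{-1}\xi)$ against the bounded function $\Psi\cdot\overline{\Psi'}$. The non-zero $\xi$ form one $G(\Q)$-orbit, and $G(\A)e_1$ has full measure in $V(\A)$. Unfolding therefore gives
\[
\langle\Psi,\Psi'\rangle+c\,X^2v^{-1}\E_{x\in\Lambda}\langle\Psi,\Psi'\rangle_{x,X}=X^2v^{-1}\langle\Psi,\Psi'\rangle+c\,\E_{x\in\Lambda^*}\langle\Psi,\Psi'\rangle_{x,1/X}
\]
with an absolute constant $c$, which is finite by Siegel's mean value theorem. The same computation with $\Psi=\Psi'=1$ shows that $c=1$.
\end{proof}

\subsection{Temperedness}\label{s:temp}
Let $p\nmid N$. The group $J_x(\Q_p)$ acts unitarily on the completion of $\cV$ for $\langle\,,\,\rangle_x^{(n)}$. We claim that this representation is \emph{tempered}, by which we mean that it is weakly contained in the representation of $J_x(\Q_p)$ induced from the character $z_x(s)\mapsto\psi(ns)$.

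By the theta decomposition \cite[\S7.3]{BS}, it is a sum of representations $\sigma_p\otimes\rho_n$. Here $\rho_n$ is the Schr\"odinger--Weil representation, and $\sigma$ is generated by a holomorphic cusp form of weight $k-\frac12>\frac32$. The Shimura--Waldspurger lift \cite{Wa} of $\sigma$ is cuspidal and holomorphic of weight $2k-2$. It is tempered at all finite places by Deligne's theorem (see \cite{Bl} for ramified places). The local correspondence preserves temperedness \cite{GS}, so $\sigma_p$ is tempered. Finally, the genuine regular representation tensored with $\rho_n$ is induced from the restriction of $\rho_n$ to $H_x$. This proves the claim.

For a compact group $K$, let $\Pi_K$ be the projection onto $K$-fixed vectors. Let $L\subset V(\Q_p)$ be a lattice which is self-dual up to a scalar, and let $K_L$ be its stabilizer in $J_x(\Q_p)$. Let $\bar L$ be the image of $L\cap x^\perp$ in $x^\perp/x$. Then $K_L$ maps onto $\SL(\bar L)$. The following is a form of Herz's majorization principle; compare \cite{CHH}.

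\begin{lemma}\label{l:herz}
Let $\bar L$ and $\bar L'$ be at distance $j$ in the tree of $x^\perp/x$, and let $C\subset H_x(\Q_p)$ be a compact subgroup. In any tempered representation,
\[
\|\Pi_{K_L}\Pi_C\Pi_{K_{L'}}\|\le(j+1)p^{-j/2}\,\eta,
\]
where $\eta$ is the norm of $\Pi_{K_L\cap H_x}\Pi_C\Pi_{K_{L'}\cap H_x}$ in $\rho_n$.
\end{lemma}

\begin{proof}
It suffices to treat the induced representation. For a vector $f$ in it and $g\in J_x$, the function $f_g:h\mapsto f(gh)$ on $H_x$ lies in a multiple of $\rho_n$. The norm $\|f_g\|$ is a function on $J_x/H_x$ whose $L^2$-norm is $\|f\|$. If $f$ is fixed by $K_L$, then $f_g$ is fixed by $K_L\cap H_x$, and $\|f_g\|$ is right invariant under $\SL(\bar L)$. So for $f,f'$ fixed by $K_L,K_{L'}$ respectively,
\[
|\langle\Pi_Cf',f\rangle|\le\eta\int_{J_x/H_x}\|f_g\|\,\|f'_g\|\,dg .
\]
The average over spheres of radius $j$ in the tree has norm $(1+j\frac{p-1}{p+1})p^{-j/2}$, which bounds the integral as required.
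\end{proof}

\section{The mean value along multiples}

\subsection{Statement of main result}

\begin{theorem}\label{t:main}
We have $\kappa(M)\ll M^\eps$. Equivalently, $\cS(d,X)\ll d^\eps(X^2/d+Xd^{1/4})$ for all $X>0$ and $(d,N)=1$.
\end{theorem}

By \eqref{e:classical} this implies Theorem A. For $m$ coprime to $N$ put
\[
P_m=\Z e_1+m\Z f_1,\qquad \Lambda=P_m\oplus m\Omega,\qquad \Lambda'=m\Lambda^*=P_m\oplus\Omega,\qquad K_m=\prod_{p\mid m}\SL(P_m\otimes\Z_p).
\]
Let $\Sigma_m$ be the set of lattices $A\subset W$ containing $P_m$ such that $A/P_m$ is cyclic of order $m$. These lattices are self-dual. They are the $P_m+\Z u/m$ with $u\in\mathbb P(P_m/mP_m)$, so $K_m$ permutes them transitively and $|\Sigma_m|\ll m^{1+\eps}$. Writing $\Phi_s=R(z_{e_1}(s))\Phi$, we define
\[
\cU_m=\sum_{a\bmod m}\Phi_{a/m},\qquad \cG_m=\sum_{A\in\Sigma_m}\Phi_A,\qquad \cT_m=\sum_{A\supset P_m,\ [A:P_m]=m}\Phi_A .
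\]
Sort the lattices $A$ in the last sum, first by the largest $c$ with $P_m\subset cA$, and then by the content $t$ of $e_1$ in $A$. This gives
\begin{equation}\label{e:sort}
\cT_m=\sum_{c^2\mid m}R(a_c)\cG_{m/c^2}=\sum_{t\mid m}R(a_t)\cU_{m/t},\qquad\text{hence}\qquad \cU_m=\sum_{t\mid m}\mu(t)R(a_t)\cT_{m/t}.
\end{equation}

The seminorm $\bN(\Psi)=(\E_{x\in\Lambda}\|\Psi\|_{x,X}^2)^{1/2}$ is invariant under $K_m$, and so under $z_{e_1}(1/m)$. For $d\mid m$ we therefore have
\begin{equation}\label{e:C}
\frac{\bN(\cU_d)^2}{d}=\sum_{d'\mid d}C(d'),\qquad\text{where}\quad C(d)=\sum_{\substack{a\bmod d\\(a,d)=1}}\E_{x\in\Lambda}\langle\Phi_{a/d},\Phi\rangle_{x,X}.
\end{equation}
Theorem \ref{t:main} rests on three propositions. The first two handle small and large denominators $d$, and the third handles short sums.

\begin{proposition}\label{p:small}
If $d\mid m$ and $X\ge m^{5/4}$, then $C(d)\ll m^\eps\kappa(d)$.
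\end{proposition}

\begin{proposition}\label{p:large}
If $d\mid m$ and $X\ge m^{5/4}$, then $C(d)\ll m^\eps(m/d)^{3/2}\kappa(m^{4/5})$.
\end{proposition}

\begin{proposition}\label{p:amp}
If $0<X\le Z\le m^2$, then $\cS_{\cT_m}(X)\ll m^\eps(X/Z)\,\cS_{\cT_m}(Z)$.
\end{proposition}

We deduce the theorem now, and prove the propositions in Sections \ref{s:small}--\ref{s:amp}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $1\le D\le M$ and put $\mathcal K=\kappa(M/D)+D^{3/2}\kappa(M^{4/5})$. Let $m\le M$ be coprime to $N$, and suppose first that $X\ge m^{5/4}$. In \eqref{e:C}, use Proposition \ref{p:small} for denominators up to $M/D$ and Proposition \ref{p:large} for the others. We get $\bN(\cU_m)^2\ll M^\eps\mathcal Km$. The average of $\cU_m/m$ over $K_m$ is $\cG_m/|\Sigma_m|$, so also
\[
\bN(\cG_m)^2\ll M^\eps\mathcal Km .
\]

Write $x\in\Lambda$ as $y+my'$ with $y\in P_m$ and $y'\in\Omega$. With probability $6/\pi^2$ the vector $y$ is primitive in $P_m$, and we claim that then $\|\cG_m\|_{x,X}=\|\cG_m\|_{e_1,X}$. At $p\nmid m$ we can move $x$ to $e_1$ by $G(\Z_p)$. At $p\mid m$ we first move $y$ to $e_1$ by $K_m$. The symplectic map
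\[
v\mapsto v+\omega(v,mf_1)y'+\omega(v,y')mf_1
\]
then sends $e_1$ to $x$ and preserves every $A\oplus\Omega$ with $A\in\Sigma_m$. The claim follows from \eqref{e:equiv}.

Now \eqref{e:S} gives $\cS_{\cG_m}(X)\ll M^\eps\mathcal KmX^2$. Since $X/c^2\ge(m/c^2)^{5/4}$, the first identity in \eqref{e:sort} gives the same bound for $\cS_{\cT_m}(X)$. Proposition \ref{p:amp} with $Z=m^{5/4}$ extends this to
\[
\cS_{\cT_m}(X)\ll M^\eps\mathcal K\,(mX^2+m^{9/4}X)\qquad\text{for all }X>0 .
\]
By the last identity in \eqref{e:sort} and by \eqref{e:S},
\[
m^2\cS(m,X)=\cS_{\cU_m}(X)\le\sigma_0(m)\sum_{t\mid m}t^4\cS_{\cT_{m/t}}(X/t^2)\ll M^\eps\mathcal K\,(mX^2+m^{9/4}X).
\]
We have proved that
\[
\kappa(M)\ll M^\eps\big(\kappa(M/D)+D^{3/2}\kappa(M^{4/5})\big).
\]
Let $\theta=\limsup_{M\to\infty}\log\kappa(M)/\log M$, so that $0\le\theta\le1$. The choice $D=M^{\theta/10}$ gives $\theta\le\max\big((1-\frac\theta{10})\theta,\frac{19}{20}\theta\big)$. Hence $\theta=0$.
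\end{proof}

\subsection{Proof of Proposition \ref{p:small}}\label{s:small}
By \eqref{e:C} and M\"obius inversion, it suffices to show that $\bN(\cU_d)^2/d\ll m^\eps\kappa(d)$ for all $d\mid m$. Write
\[
x=\alpha e_1+m(\beta f_1+y'),\qquad \alpha,\beta\in\widehat\Z,\quad y'\in\Omega .
\]
For $s\in d^{-1}\Z/\Z$ put $t_s=(\alpha-sm\beta,m)$, and for $t\mid m$ put $d_t=(d,m/t)$. Partition $d^{-1}\Z/\Z$ into the classes
\[
\cC(s)=\{s'\in s+d_t^{-1}\Z:\ t_{s'}=t\},\qquad t=t_s .
\]
If $t_s=t_{s'}=t$, then the denominator of $s-s'$ divides $(d,\beta m/t)$, which is at most $(d,\beta)d_t$. So there are at most $\sigma_0(m)(d,\beta)$ classes.

Apply the Cauchy--Schwarz inequality over the classes. The substitution $x\mapsto z_{e_1}(s)x$ preserves $\Lambda$ and $\beta$, so all $s$ contribute equally. We obtain
\begin{equation}\label{e:CS}
\frac{\bN(\cU_d)^2}d\le\sigma_0(m)\,\E_{x\in\Lambda}\frac{(d,\beta)}{|\cC(0)|}\Big\|\sum_{s\in\cC(0)}\Phi_s\Big\|^2_{x,X}.
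\end{equation}

Put $t=t_0$, $m_1=m/t$, $\alpha_1=\alpha/t$ and $x_1=x/t$. Then $(\alpha_1,m_1)=1$, and $\cC(0)$ consists of the $s\in d_t^{-1}\Z/\Z$ for which $\alpha_1-sm_1\beta$ is a unit at every $p\mid d_t$. For such $s$, and at each $p\mid d_t$, we claim that
\[
z_{e_1}(s)L_0=z_{x_1}(s^*)L_0,\qquad s^*=\frac s{\alpha_1(\alpha_1-sm_1\beta)}.
\]
Indeed, the right side contains $e_1$ and $\Omega$. It also contains $z_{x_1}(s^*)f_1$, which is a unit multiple of $f_1+se_1$ modulo $\Omega$. The two lattices have the same covolume, so the claim follows.

For $p^i\Vert d_t$, the number $s^*$ runs once over those elements of $p^{-i}\Z_p/\Z_p$ for which $1+s^*\alpha_1m_1\beta$ is a unit. This is either the whole group or the complement of a coset of $p^{1-i}\Z_p/\Z_p$. Hence $|\cC(0)|\ge\varphi(d_t)$ and $|\sum_{s}\psi(ns^*)|\le(n,d_t)$.

The element $z_{x_1}(s^*)$ acts on the $n$th component at $x_1$ by $\psi(ns^*)$. Let $c$ be the content of $x_1$ in $L_0$. By \eqref{e:equiv} and Lemma \ref{l:mass},
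\[
\frac1{|\cC(0)|}\Big\|\sum_{s\in\cC(0)}\Phi_s\Big\|^2_{x,X}\ll\frac{\kappa(d)c^2}{\varphi(d_t)}\sum_{h\mid d_t}h^2\Big(\frac1h+\frac{h^{1/4}t^2}X\Big)\ll m^\eps\kappa(d)c^2\Big(1+\frac{m^{5/4}t^{3/4}}X\Big).
\]
As $(c,m_1)=1$, the integer $c$ divides $\alpha_1$, $\beta$ and $y'$. Therefore
\[
\E_{x\in\Lambda}\big[1_{t_0=t}\,(d,\beta)\,c^2\big]\le\frac{\sigma_0(d)}t\sum_{c\ge1}\frac{(d,c)}{c^2}\ll\frac{m^\eps}t .
\]
Summing over $t\mid m$ in \eqref{e:CS} completes the proof. \qed

\subsection{Proof of Proposition \ref{p:large}}\label{s:large}
The lattice $\Lambda$ has covolume $m^3$. Put $Y=m^2/X$, so that $Y\le m^{3/4}$. Lemma \ref{l:poisson} and \eqref{e:equiv} give
\begin{equation}\label{e:dual}
C(d)-I(d)=m^3X^{-2}\big(C'(d)-I(d)\big),
\end{equation}
where, with $a$ running over the reduced residues modulo $d$,
\[
I(d)=\sum_a\langle\Phi_{a/d},\Phi\rangle,\qquad C'(d)=\sum_a\E_{x\in\Lambda'}\langle\Phi_{a/d},\Phi\rangle_{x,Y}.
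\]
By Lemma \ref{l:pi} we have $I(d)\ll d^{-1/2+\eps}$. We will show that
\begin{equation}\label{e:Cprime}
C'(d)\ll m^{1+\eps}\kappa(m^{4/5})\big(d^{-3/2}+d^{-3/4}Y^{-1}\big).
\end{equation}
Since $X\ge m^{5/4}$, inserting these two bounds into \eqref{e:dual} proves the proposition.

Call $A,A'\in\Sigma_m$ a \emph{$d$-pair} if $[A:A\cap A']=d$. This means that the corresponding points of $\mathbb P(P_m/mP_m)$ have determinant whose greatest common divisor with $m$ is $m/d$. Let $A_0=\Z e_1+\Z f_1$. Averaging the pairs $(z_{e_1}(a/d)A_0,A_0)$ over $a$ and over $K_m$ gives the uniform distribution on $d$-pairs. To see this, note that at $p\mid m/d$ every partner of $A_0$ already occurs, while at $p\nmid m/d$ the group $\SL_2(\Z_p)$ is transitive on pairs of transversal points. As $K_m$ preserves $\Lambda'$, we get
\[
C'(d)=\varphi(d)\,\E_{A,A'}\E_{x\in\Lambda'}\langle\Phi_A,\Phi_{A'}\rangle_{x,Y}.
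\]

We insert one more average. Write $x=y+y'$ with $y\in P_m$ and $y'\in\Omega$. For $p^\nu\Vert d$ with $\nu\ge1$, let $\gamma$ be the $p$-part of the content of $y'$, and put
\begin{equation}\label{e:Cx}
C_{x,p}=\begin{cases}\{z_y(b/\gamma^2)\,z_{y'}(-b/\gamma^2):b\in\Z_p\}&\text{if }\gamma^2<p^\nu,\\ \{1\}&\text{otherwise.}\end{cases}
\end{equation}
This group lies in $H_x(\Q_p)$, by \eqref{e:h4} below. It preserves $\Omega$, and it acts on $P_m\otimes\Z_p$ by matrices congruent to $1$ modulo $pm/d$. So for fixed $A$ it permutes the $A'$ that form a $d$-pair with $A$. We may therefore replace $\Phi_{A'}$ by $\prod_{p\mid d}\Pi_{C_{x,p}}\Phi_{A'}$.

Let $\cN_{x,p}(n)$ be the supremum of $\|\Pi_{K_{A\oplus\Omega}}\Pi_{C_{x,p}}\Pi_{K_{A'\oplus\Omega}}\|$ over the tempered representations of $J_x(\Q_p)$ with central character $\psi(n\,\cdot)$. Put $\cN_x(n)=\prod_{p\mid d}\cN_{x,p}(n)$. Let $t$ and $t'$ be the contents of $x$ in $A\oplus\Omega$ and $A'\oplus\Omega$.

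Operators at different primes commute, so by Section \ref{s:temp} the $n$th component of our inner product is at most $\cN_x(n)$ times the product of the two norms. Group the $n$ according to $h=(n,d)$, apply the Cauchy--Schwarz inequality, and use Lemma \ref{l:mass} with $M=m^{4/5}$. The inner product is then
\[
\ll\sigma_0(d)\,\kappa(m^{4/5})\;tt'\Big(\sup_n\frac{\cN_x(n)}{(n,d)}+\frac{d^{1/4}}Y\sup_n\cN_x(n)\Big).
\]

At the cost of a factor $m/d$, we may average this non-negative quantity over the larger lattice $(A\cap A')\oplus\Omega$. Each of the two resulting averages is at most a product of local averages. At $p\nmid d$ the local factor is $\E[tt']=1+O(p^{-2})$. At $p\mid d$ it is bounded in Proposition \ref{p:local} below. Thus the two averages are $\ll d^{-3/2+\eps}$ and $\ll d^{-1+\eps}$ respectively, which proves \eqref{e:Cprime}. \qed

\subsection{Proof of Proposition \ref{p:amp}}\label{s:amp}
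Put $\Psi=\cT_m$ and let $\ell\nmid mN$ be a prime. We first show that
\begin{equation}\label{e:hecke}
B_\Psi(\ell n)\ge\tfrac19|\lambda(\ell)|^2B_\Psi(n)\qquad\text{if }\ell\nmid n .
\end{equation}
We have $\ell^{3/2}\lambda(\ell)\Psi=\sum_LR(g_L)\Psi$. Here $L=g_LL_0$, with $g_L\in\GSp_4(\Q_\ell)$, runs over the lattices for which $L/L_0$ is a Lagrangian subspace of $\ell^{-1}L_0/L_0$. The $\ell+1$ lattices containing $e_1/\ell$ are preserved by $z_{e_1}(1/\ell)$. They do not contribute to the $n$th component at $e_1$.

For the other $\ell^2(\ell+1)$ lattices we may take $g_L\in J(\Q_\ell)b$, where $b$ fixes $e_1,e_2$ and divides $f_1,f_2$ by $\ell$. The components of the rational matrix $b$ at the other finite places only permute the components of $\Psi$. Also $b^{-1}z_{e_1}(s)b=z_{e_1}(s/\ell)$. So left invariance under $b$ and \eqref{e:B} give
\[
B_{R(g_L)\Psi}(n)=\ell^{-2}B_\Psi(\ell n).
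\]
For these lattices, $\bar L$ and $\bar L_0$ are adjacent in the tree. Taking the inner product with $\Psi$ and using Lemma \ref{l:herz}, we find
\[
\ell^{3/2}|\lambda(\ell)|B_\Psi(n)\le\ell^2(\ell+1)\cdot2\ell^{-1/2}\cdot\ell^{-1}\big(B_\Psi(n)B_\Psi(\ell n)\big)^{1/2}.
\]
This implies \eqref{e:hecke}.

The function $B_\Psi$ is supported on $N^{-1}\Z$, so we may assume that $X\ge1/N$. The proposition is trivial if $Z/X\ll m^\eps$. Otherwise, by Lemma \ref{l:pi}, for each $n\le X$ there are $\gg(Z/X)/\log(2m)$ primes $\ell\le Z/X$ with $|\lambda(\ell)|\ge1/2$ that divide neither $n$ nor $mN$. Each index up to $Z$ has the form $\ell n$ in $O(\log2m)$ ways. Summing \eqref{e:hecke} over $n$ and $\ell$ finishes the proof. \qed

\section{A local estimate}

\subsection{Statement of result}
In this section we work over $\Q_p$, and contents and greatest common divisors are powers of $p$. Let $d=p^\nu$ with $\nu\ge1$, and let $A,A'\subset W$ be self-dual lattices with $[A:A\cap A']=d$. For $x\in(A\cap A')\oplus\Omega$, define $t$, $t'$, $C_x=C_{x,p}$ and $\cN_x=\cN_{x,p}$ as in Section \ref{s:large}.

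\begin{proposition}\label{p:local}
With absolute implied constants, and with suprema over $0\ne n\in\Z_p$,
\[
\E_x\Big[tt'\sup_n\cN_x(n)\Big]\ll\frac{(\nu+1)^3}d,\qquad \E_x\Big[tt'\sup_n\frac{\cN_x(n)}{(n,d)}\Big]\ll\frac{(\nu+1)^3}{d^{3/2}} .
\]
\end{proposition}

\subsection{Coordinates}
Let $c$ be the content of $x$ in $(A\cap A')\oplus\Omega$. After applying an element of $\SL(\Omega)$ we have
\[
x=cx_1,\qquad x_1=y+\delta e_2,
\]
where $y\in A\cap A'$ and $\delta\ge1$ is a power of $p$. The number $\gamma$ in \eqref{e:Cx} is $c\delta$.

If $\delta>1$, then $y$ is primitive in $A\cap A'$, and hence in one of $A$ and $A'$. The statement is symmetric, so we assume that $y$ is primitive in $A'$. Let $\alpha\mid d$ be its content in $A$.

If $\delta=1$, then $C_x$ preserves both lattices and may be ignored. For $u\in A\cap A'$, the map $v\mapsto v+\omega(v,f_2)u+\omega(v,u)f_2$ preserves both lattices and replaces $y$ by $y+u$. So in this case we may take $y$ primitive in both $A$ and $A'$, and we put $\alpha=1$.

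In either case,
\begin{equation}\label{e:prob}
tt'\le c^2\alpha,\qquad\text{and a given triple $(c,\delta,\alpha)$ has probability}\ \ll c^{-4}\delta^{-2}\alpha^{-1}.
\end{equation}

Choose $w\in A'$ with $\omega(y,w)=1$. Then $A\cap A'=\Z_py+\Z_pdw$, and $A+A'$ is its dual. Hence $A$ contains $y/d+\beta w$ for some $\beta\in\Z_p$. Put $\tilde w=w-f_2/\delta$, which lies in $x_1^\perp$.

The group $H_x$ consists of the maps
\[
E(u,s):\ v\mapsto v+\omega(x_1,v)u+\omega(u,v)x_1+s\,\omega(x_1,v)x_1\qquad(u\in x_1^\perp,\ s\in\Q_p).
\]
They satisfy
\[
E(u,s)E(u',s')=E(u+u',s+s'+\omega(u,u')),\qquad E(u+bx_1,s)=E(u,s+2b).
\]
The centre acts by $E(0,s)\mapsto\psi(n_1s)$, where $n_1=n/c^2$. We may assume that $n_1\in\Z_p$, since otherwise $\cN_x(n)=0$. For $b\in\Z_p$ put
\begin{align}
h_1(b)&=E(b\delta\tilde w,0),\qquad\qquad h_2(b)=E\big(b\delta(\beta\tilde w+y/d),0\big),\notag\\
h_3(b)&=E(be_2,0)=E(-by/\delta,2b/\delta),\notag\\
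h_4(b)&=E(by/\delta^2,-b/\delta^2)=z_y(b/\delta^2)\,z_{e_2}(-b).\label{e:h4}
\end{align}
Then $h_1$ and $h_3$ preserve $A'\oplus\Omega$, while $h_2$ and $h_3$ preserve $A\oplus\Omega$. If $c^2\delta^2<d$, then $C_x=h_4(\Z_p)$.

The images of $A'\oplus\Omega$ and $A\oplus\Omega$ in $x^\perp/x$ are self-dual. They contain $\delta\tilde w$ and $\delta(\beta\tilde w+y/d)$ respectively, and these two vectors have pairing $\pm\delta^2/d$. So the distance $j$ between the images satisfies $p^{j/2}\ge d/\delta^2$. Lemma \ref{l:herz} gives
\begin{equation}\label{e:N}
\cN_x(n)\ll(\nu+1)\min(1,\delta^2/d)\,\eta,
\end{equation}
where $\eta\le1$ is the norm appearing in that lemma.

\subsection{The Heisenberg factor}

\begin{lemma}\label{l:eta}
If $c^2\delta^2<d$, then $\eta\le2(n,d)d^{-1/2}$. If $c^2\delta^2\ge d$ and $\eta\ne0$, then $(n,d)\ge d/(4\delta)$.
\end{lemma}

\begin{proof}
Assume that $\eta\ne0$, and let $\Pi_i$ be the projection onto the vectors of $\rho_n$ fixed by $h_i(\Z_p)$. The commutator of $E(u,s)$ and $E(u',s')$ acts by $\psi(2n_1\omega(u,u'))$. So $h_3$ commutes with all the other $h_i$ in $\rho_n$.

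In the first case, $\Pi_4\Pi_3\ne0$ and $h_3(b)h_4(\delta b)=E(0,b/\delta)$. This forces $\delta\mid n_1$, and then $h_4$ also commutes with all the other $h_i$.

Put $r=d/(d,2n_1\delta^2)$. The element $h_2(b)$ commutes with $h_1(\Z_p)$ if $r\mid b$, and $\Pi_1h_2(b)\Pi_1=0$ otherwise. Hence $\|\Pi_1\Pi_2\Pi_1\|\le1/r$, and so $\eta\le r^{-1/2}$ in both cases.

Since $\eta\ne0$, the commuting groups $h_1(\Z_p)$, $h_2(2r\Z_p)$, $h_3(\Z_p)$ and $C_x$ have a common fixed vector $v\ne0$. The product $h_2(2rb)h_1(-2rb\beta)$ acts as $E(2rb\delta y/d,0)$. Therefore $v$ is fixed by $E(sy,0)$ for all $s\in2g^{-1}\Z_p$, where
\[
g=\gcd(d/\delta,\,2n_1\delta).
\]
(Here $g$ may be a negative power of $p$.) The vector $v$ is also fixed by $E(sy,-2s)$ for $s\in\delta^{-1}\Z_p$. Comparing the two statements gives $\min(d/\delta,\delta)\mid4n_1$.

In the second case $\min(d/\delta,\delta)\ge d/(c^2\delta)$. So $(n,d)=(c^2n_1,d)\ge d/(4\delta)$, as claimed.

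In the first case $v$ is also fixed by $E(sy,-s)$ for $s\in\delta^{-2}\Z_p$, and we get $\gcd(d/\delta,2n_1\delta,\delta^2)\mid2n_1$. If $\delta>1$, then $2n_1\delta\nmid2n_1$. So for all $\delta$, either $\delta^2\mid2n_1$ or $d/\delta\mid2n_1$. Put $g_1=(n_1,d)$, and note that $\delta\le g_1\le(n,d)$. If $\delta^2\mid2n_1$, then
\[
\eta^2\le1/r\le2g_1\delta^2/d\le4g_1^2/d .
\]
If $d/\delta\mid2n_1$, then $d\le2g_1^2$, and the bound $\eta\le1$ suffices.
\end{proof}

\subsection{Proof of Proposition \ref{p:local}}
There are at most $\nu+1$ values of $\alpha$. By \eqref{e:prob} and \eqref{e:N}, the first average is
\[
\ll(\nu+1)^2\sum_{c,\delta}c^{-2}\delta^{-2}\min(1,\delta^2/d)\ll(\nu+1)^3d^{-1},
\]
where $c$ and $\delta$ run over the powers of $p$.

For the second average we use Lemma \ref{l:eta}. The terms with $c^2\delta^2<d$ contribute
\[
\ll(\nu+1)^2\sum_{c\delta<\sqrt d}c^{-2}\delta^{-2}\cdot\frac{\delta^2}{d^{3/2}}\ll(\nu+1)^3d^{-3/2}.
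\]
For the remaining terms $\cN_x(n)/(n,d)\le4\delta/d$, so they contribute
\[
\ll\frac{\nu+1}d\sum_{c\delta\ge\sqrt d}\frac1c\cdot\frac1{c\delta}\ll(\nu+1)d^{-3/2}.
\]
This completes the proof. \qed

\section{Individual coefficients and central values}

\subsection{The proofs of Theorems B and C}\label{s:BC}
Taking $X=m$ in Theorem A and keeping a single term, we obtain
\[
\|\phi_m\|^2\ll m^{k-1+\eps}\big(m/d+d^{1/4}\big)\qquad\text{for every } d\mid m \text{ with } (d,N)=1.
\]
The choice $d=m$ gives the factor $m^{1/4}$. Now put $P=P^+(m)$. There is a chain of divisors from $1$ to $m$ whose successive ratios are at most $P$. So some $d\mid m$ lies in the interval $[m^{4/5}P^{-1/5},(mP)^{4/5}]$, and this $d$ gives the factor $(mP)^{1/5}$. Theorem B follows.

For Theorem C we use Kohnen's inequality \cite{Ko2}. For a Jacobi cusp form $\phi$ of weight $k$ and index $m$, with coefficients $c(n,r)$ and $D=4mn-r^2>0$, it states that
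\[
|c(n,r)|^2\ll\big(m+D^{1/2+\eps}\big)\,D^{k-3/2}\,m^{1-k}\|\phi\|^2 .
\]
It is proved by estimating the Petersson formula term by term. In level $N$ that formula is the same sum restricted to moduli divisible by $N$, so the inequality holds there too; see \cite{Ho} and \cite[Theorem 3.1]{As}.

The coefficient $a(F,S)$ depends only on the $\SL_2(\Z)$-class of $S$. It is therefore a Fourier coefficient of $\phi_m$, where $m$ is the minimum of $S$ and $D=4\det(S)$. Reduction theory gives $m\le(D/3)^{1/2}$, and Theorem C follows from Theorem B. \qed

\subsection{The proof of Corollary \ref{c:L}}
Let $c(D,r)$, with $r$ taken modulo $2m$, be the coefficients of $\phi_m$. Let $f_m$ be the form of weight $k-\frac12$ and level $4m$ whose $D$th coefficient is $\sum_rc(D,r)$. For squarefree $m$ this sum has $O(m^\eps)$ terms.

Apply the Rankin--Selberg method to $f_m$ and to the theta decomposition of $\phi_m$. With the Petersson norm of $f_m$ normalized by the volume, we get
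\[
\langle f_m,f_m\rangle\ll m^\eps\lim_{X\to\infty}\frac1X\sum_{D\le X}\sum_r\frac{|c(D,r)|^2}{D^{k-3/2}}\ll m^{1-k+\eps}\|\phi_m\|^2\ll m^\eps\Delta(m).
\]
Under the hypothesis of the corollary, \cite[Theorem 1.1]{PPSS} expands $\langle f_m,f_m\rangle$ as a sum over the newforms of weight $2k-2$ and level dividing $m$. The expansion comes from Parseval's identity, so its terms are non-negative. Each $f$ in the corollary contributes a positive constant depending only on $F$, multiplied by
\[
\frac{L(\frac12,\mathrm{std}(F)\times f)}{L(1,\mathrm{Ad}\,f)}\prod_{p\mid m}\frac2{p+1}.
\]
Since $L(1,\mathrm{Ad}\,f)\ll m^\eps$, the corollary follows. \qed

\begin{thebibliography}{PPSS}
\bibitem[As]{As} E. Assing, \emph{New bounds for fundamental Fourier coefficients of Siegel modular forms}, Int. Math. Res. Not. (2025); arXiv:2411.00450.
\bibitem[BS]{BS} R. Berndt and R. Schmidt, \emph{Elements of the representation theory of the Jacobi group}, Progr. Math. 163, Birkh\"auser, 1998.
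\bibitem[Bl]{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative geometry and number theory, Vieweg, 2006.
\bibitem[BK]{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. 168 (2019).
\bibitem[CMS]{CMS} F. Comtat, J. Marzec-Ballesteros and A. Saha, \emph{Bounds on Fourier coefficients and global sup-norms for Siegel cusp forms of degree 2}, J. Lond. Math. Soc. 111 (2025).
\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).
\bibitem[GS]{GS} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. 148 (2012).
\bibitem[GK]{GK} S. Gun and N. Kumar, \emph{A note on Fourier--Jacobi coefficients of Siegel modular forms}, arXiv:1302.0410.
\bibitem[Ho]{Ho} T. Horie, \emph{A generalization of Kohnen's estimates for Fourier coefficients of Siegel cusp forms}, Abh. Math. Sem. Univ. Hamburg 67 (1997).
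\bibitem[Iw]{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).
\bibitem[JLS]{JLS} J. J\"a\"asaari, S. Lester and A. Saha, \emph{On fundamental Fourier coefficients of Siegel cusp forms of degree 2}, arXiv:2012.09563.
\bibitem[KY]{KY} E. M. K\i ral and M. P. Young, \emph{The fifth moment of modular $L$-functions}, J. Eur. Math. Soc. 23 (2021).
\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two}, Nagoya Math. J. 93 (1984), 149--171.
\bibitem[Ko1]{Ko1} W. Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms of degree two}, Compositio Math. 87 (1993), 231--240.
\bibitem[Ko2]{Ko2} W. Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms of degree two, II}, Nagoya Math. J. 128 (1992), 171--176.
\bibitem[Ko3]{Ko3} W. Kohnen, \emph{Jacobi forms and Siegel modular forms: recent results and problems}, Enseign. Math. 39 (1993).
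\bibitem[KS]{KS} W. Kohnen and N.-P. Skoruppa, \emph{A certain Dirichlet series attached to Siegel modular forms of degree two}, Invent. Math. 95 (1989), 541--558.
\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.
\bibitem[PPSS]{PPSS} B. Paul, A. Pitale, A. Saha and R. Schmidt, \emph{An explicit refined Gan--Gross--Prasad identity for Fourier--Jacobi periods of degree 2 Siegel cusp forms}, arXiv:2608.26007.
\bibitem[RS]{RS} H. L. Resnikoff and R. L. Salda\~na, \emph{Some properties of Fourier coefficients of Eisenstein series of degree two}, J. Reine Angew. Math. 265 (1974).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).
\bibitem[WY]{WY} H. Wang and S. Yi, \emph{An unconditional $5/12$ saving for Fourier coefficients of Siegel cusp forms of degree two}, arXiv:2612.27136.
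\bibitem[We]{We} R. Weissauer, \emph{Endoscopy for $\GSp(4)$ and the cohomology of Siegel modular threefolds}, Lecture Notes in Math. 1968, Springer, 2009.
\bibitem[WuY]{WuYe} J. Wu and Y. Ye, \emph{Hypothesis H and the prime number theorem for automorphic representations}, Funct. Approx. Comment. Math. 37 (2007).
\end{thebibliography}

\end{document}
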